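\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{result}[theorem]{Result}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\S{\mathcal{S}}
\def\Ha{\mathcal{H}_{\mathcal{S}}}

\title{Partial covers of $\PG(n,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Dodunekov, Storme and Van de Voorde: if $q+a$ hyperplanes of $\PG(n,q)$, $a<(q-2)/3$, miss at least one and at most $q^{n-1}$ points, then they miss at least $q^{n-1}-aq^{n-2}$ points, all lying in one hyperplane, and for $q$ prime, $q$ of the hyperplanes belong to a pencil. The proof treats all dimensions at once and needs only elementary facts about polynomials. Finally, we refine the argument to reach the range $a<(q-2)/2$, which is best possible.
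\end{abstract}

\section{Introduction}

We write $\PG(n,q)$ for the projective space of dimension $n\geq 2$ over the field $\F_q$, and $a$ always stands for a non-negative integer. A set $\S$ of $q+a$ hyperplanes whose union is not the whole space is a {\em partial $(q+a)$-cover}. The points outside this union are the {\em holes} of $\S$, and they form the set $\Ha$.

Dodunekov, Storme and Van de Voorde \cite{DSV} described the partial $(q+a)$-covers with $a<(q-2)/3$ and at most $q^{n-1}$ holes; their theorem is Theorem \ref{main} below. Their proof starts from a planar theorem of Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS}. It continues with a bound on tangent hyperplanes to blocking sets, obtained through the Andr\'e-Bruck-Bose construction, several counting lemmas, and an induction on $n$. Bishnoi, Clark, Potukuchi and Schmitt \cite[Corollary 6.6]{BCPS} later deduced the lower bound on $|\Ha|$, for all $a<q$, from the Alon-F\"uredi theorem. That corollary does not concern the position of the holes.

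Our proof needs no planar case, no induction on $n$, and no theorem on blocking sets. The one result it quotes is the following bound of Ore, also known as the Schwartz-Zippel lemma.

\begin{result}\cite[Corollary 1]{Sch}\label{ore}
A non-zero polynomial of degree at most $e$ in $m$ variables over $\F_q$ has at most $eq^{m-1}$ zeros in $\F_q^m$.
\end{result}

In Section \ref{general}, we multiply the equations of the hyperplanes, as in \cite{BS}, and take moments $s_0,s_1,\ldots$ of this product along a parallel class of lines. A hole which is alone on its line has position $s_1/s_0$. This is how syndromes locate a single error in a Reed-Solomon code. The key step is Lemma \ref{linear}, which shows that the rational function $s_1/s_0$ is linear.

Comparing degrees to control a few exceptional lines is familiar from Berlekamp-Welch decoding and from the stability theorems of Sz\H{o}nyi and Weiner \cite{SzW}. The closest use of moments that we know is by Lou, Li and Wang \cite[Lemma 3.9]{LLW}, in a setting where the zeroth moment is constant, so that no denominator arises. Counting the points off a hyperplane by multiplying by its equation is also standard for Reed-Muller codes, see \cite[Section 2.1]{LLW}.

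In Section \ref{prime}, we treat $q$ prime. The argument there is the lacunary polynomial argument of Blokhuis \cite{B}, which builds on work of R\'edei. We write it out in $n$ variables to keep the proof self-contained.

Section \ref{more} is a supplement and plays no part in the proof of Theorem \ref{main}. There we use the following version of Result \ref{ore}. The {\em multiplicity} of a polynomial $P$ at a point $x$ is the lowest degree of a term of $P(x+X)$.

\begin{result}\cite[Section 2]{DKSS}\label{mult}
The bound of Result \ref{ore} still holds when the zeros are counted with their multiplicities.
\end{result}

\section{Partial covers of $\PG(n,q)$}\label{general}

Let $\S$ be a partial $(q+a)$-cover of $\PG(n,q)$. Take one of its hyperplanes as the hyperplane at infinity, and use affine coordinates $(X,T)$, where $X=(X_1,\ldots,X_{n-1})$. Let $f(X,T)$ be the product of the affine equations of the other hyperplanes of $\S$. Then $\deg f=q-1+a$, and the holes are the affine points at which $f$ does not vanish.

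For $x\in\F_q^{n-1}$, let $h(x)$ be the number of holes on the {\em vertical} line $X=x$. For $k\geq 0$, with $0^0=1$, define the polynomial
$$s_k(X)=\sum_{t\in\F_q}t^kf(X,t).$$
Since $\sum_{t\in\F_q}t^i=0$ for $0\leq i<q-1$, only those terms of $T^kf$ which have degree at least $q-1$ in $T$ contribute to this sum. Hence
\begin{equation}\label{deg}
\deg s_k\leq a+k.
\end{equation}
If $h(x)=0$, then every $s_k$ vanishes at $x$. If $(x,t)$ is the only hole on its vertical line, then
\begin{equation}\label{one}
s_0(x)\neq 0\quad\mbox{and}\quad s_k(x)=t^ks_0(x)\quad\mbox{for all }k.
\end{equation}

\begin{lemma}\label{count}
Every partial $(q+a)$-cover $\S$ has at least $(q-a)q^{n-2}$ holes. If $|\Ha|\leq q^{n-1}$, then the coordinates can be chosen such that $s_0\neq 0$, at most $aq^{n-2}$ vertical lines contain more than one hole, and at least $(q-2a)q^{n-2}$ contain exactly one.
\end{lemma}
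\begin{proof}
For both statements, we may assume that $|\Ha|\leq q^{n-1}$. A hole lies on more than $q^{n-1}$ lines, so one of these contains no other hole. Choose the coordinates such that this line is vertical. Then $s_0\neq 0$ by (\ref{one}). By (\ref{deg}) and Result \ref{ore}, $s_0$ has at most $aq^{n-2}$ zeros, so at least $(q-a)q^{n-2}$ vertical lines contain a hole. Removing one hole from each such line leaves at most $aq^{n-2}$ holes, so at most $aq^{n-2}$ of these lines contain a second hole.
\end{proof}

\begin{remark}
For $a<q$, the lower bound is attained by the hyperplane at infinity together with $q-1$ hyperplanes $X_1=c$ and $a$ hyperplanes $T=c$.
\end{remark}

\begin{lemma}\label{linear}
Let $a<(q-2)/3$ and $|\Ha|\leq q^{n-1}$, and choose the coordinates as in Lemma \ref{count}. Then $s_1=\ell s_0$ for a polynomial $\ell(X)$ of degree at most $1$.
\end{lemma}
\begin{proof}
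We may assume that $s_1\neq 0$. Write $s_1/s_0=u/v$ with $u$ and $v$ coprime in $\F_q[X]$, and put
$$d=\max(\deg v,\ \deg u-1).$$
As $v$ divides $s_0$ and $u$ divides $s_1$, we have $0\leq d\leq a$ by (\ref{deg}). We must show that $d=0$.

The polynomial
$$E_k=vs_{k+1}-us_k$$
has degree at most $a+d+k+1$, and $E_0=0$. Every $E_k$ vanishes at the points $x$ with $h(x)=0$. It also vanishes when $h(x)=1$, because then $E_k(x)=t^kE_0(x)$ by (\ref{one}). By Lemma \ref{count}, it therefore has at least $(q-a)q^{n-2}>(2a+2)q^{n-2}$ zeros.

Put $j=a+2-d$. For $0\leq k<j$, the degree of $E_k$ is at most $2a+2$, so $E_k=0$ by Result \ref{ore}. It follows that
$$v^js_j=u^js_0.$$
So $v^j$ divides $s_0$, and $u^j$ divides the non-zero polynomial $s_j$. By (\ref{deg}), we get $j\deg v\leq a$ and $j\deg u\leq a+j$, that is, $jd\leq a$. But $d\geq 1$ would give $jd\geq j+d-1=a+1$. Hence $d=0$.
\end{proof}

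\begin{theorem}\label{hyper}
If $a<(q-2)/3$ and $|\Ha|\leq q^{n-1}$, then some hyperplane contains all holes of $\S$.
\end{theorem}
\begin{proof}
Let $\pi$ be the hyperplane $T=\ell(X)$, with $\ell$ as in Lemma \ref{linear}. By (\ref{one}), $\pi$ contains every hole which is alone on its vertical line, hence at least $(q-2a)q^{n-2}$ holes. Suppose that there is a hole outside $\pi$. Then $\S\cup\{\pi\}$ is a partial $(q+a+1)$-cover, so Lemma \ref{count} gives at least $(q-a-1)q^{n-2}$ holes outside $\pi$. Thus
$$|\Ha|\geq(2q-3a-1)q^{n-2}>q^{n-1},$$
a contradiction.
\end{proof}

\section{Partial covers of $\PG(n,p)$, $p$ prime}\label{prime}

\begin{lemma}\label{pencil}
Let $\S$ be a partial $(p+a)$-cover of $\PG(n,p)$, $p$ prime, $2a<p-1$, whose holes lie in a hyperplane $\mu$. Then some $(n-2)$-space lies on exactly $p$ hyperplanes of $\S$.
\end{lemma}
\begin{proof}
This time, take $\mu$ as the hyperplane at infinity; note that $\mu\notin\S$. Choose affine coordinates $X_1,\ldots,X_n$ such that the point at infinity of the $X_n$-axis is a hole. The hyperplanes of $\S$ then have equations $L_i=c_i$, where $L_i$ is a linear form in which $X_n$ has coefficient $1$. It suffices to show that $p$ of the $L_i$ are equal, since $p$ parallel hyperplanes and $\mu$ are all the hyperplanes through an $(n-2)$-space.

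The polynomial $\prod_i(L_i-c_i)$ vanishes on $\F_p^n$. Its remainder after division by the polynomials $X_j^p-X_j$ does too, and has degree less than $p$ in each variable, so it is zero. Hence $\prod_i(L_i-c_i)=\sum_j(X_j^p-X_j)g_j$ with $\deg g_j\leq a$. The terms of degree $p+a$ give
$$F:=\prod_iL_i=\sum_{j=1}^nX_j^pG_j,$$
where $G_j$ is the homogeneous part of degree $a$ of $g_j$.

The form $D=\sum_jX_jG_j$ takes the same values as $F$ on $\F_p^n$. So $D(0,\ldots,0,1)=1$, and $D$ vanishes at all points of each hyperplane $L_i=0$. Since $\deg D=a+1<p$, Result \ref{ore} shows that the restriction of $D$ to this hyperplane is the zero polynomial, so $L_i$ divides $D$. Therefore there are at most $a+1$ distinct forms $L_i$.

From here on, we work with polynomials in $X_n$ over the field $\F_p(X_1,\ldots,X_{n-1})$. We have $F=X_n^pG+K$, where $G=G_n$ and $K$ have degree at most $a$, and $G\neq 0$ because $\deg F=p+a$. As $X_n^p$ has derivative zero,
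$$F'G-FG'=K'G-KG'.$$
The right-hand side has degree at most $2a<p-1$. If a form $L$ occurs $m$ times among the $L_i$, then $L^{m-1}$ divides the left-hand side. Together, these factors have degree at least $(p+a)-(a+1)=p-1$. So both sides are zero, and $F'/F=G'/G$.

Since $\deg F>\deg G$, some form $L$ has a multiplicity $m$ as a factor of $F$ which exceeds its multiplicity $r\geq 0$ as a factor of $G$. Comparing the coefficients of $1/L$ in the partial fraction expansions of $F'/F$ and $G'/G$ gives $m\equiv r\pmod p$. Hence $m\geq p$.
\end{proof}

Lemma \ref{count}, Theorem \ref{hyper} and Lemma \ref{pencil} together prove the theorem of \cite{DSV}.

\begin{theorem}\label{main}
Let $a<(q-2)/3$, and let $\S$ be a partial $(q+a)$-cover of $\PG(n,q)$ with $|\Ha|\leq q^{n-1}$. Then $|\Ha|\geq q^{n-1}-aq^{n-2}$, and $\Ha$ lies in a hyperplane. If moreover $q$ is prime, then there is an $(n-2)$-space which lies on $q$ hyperplanes of $\S$ and on none of the remaining $a$.
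\end{theorem}

\section{Partial covers with more holes}\label{more}

Counting zeros with multiplicities turns the argument of Section \ref{general} into a sharp bound. The case $n=2$ is due to Blokhuis, Brouwer and Sz\H{o}nyi \cite{BBS}.

\begin{theorem}\label{sharp}
If no hyperplane contains all holes of a partial $(q+a)$-cover $\S$ of $\PG(n,q)$, then $|\Ha|\geq 2(q-a-1)q^{n-2}$.
\end{theorem}
\begin{proof}
Fix $n$ and $q$. Any counterexample has $a\leq q-2$; take one with $a$ maximal. As $|\Ha|<2q^{n-1}$, some line through a given hole contains at most one other hole. Make this line vertical, and let $\tau_i$ be the number of vertical lines with exactly $i$ holes.

Suppose that $s_0=0$. Then $\tau_1=0$, so the chosen line has two holes $(x,t)$ and $(x,t')$, and $s_1(x)=(t-t')f(x,t)\neq 0$. By Result \ref{ore}, at least $(q-a-1)q^{n-2}$ vertical lines contain a hole. Each of them contains at least two, a contradiction. So $s_0\neq 0$, and $\tau_0\leq aq^{n-2}$. From $|\Ha|\geq 2q^{n-1}-2\tau_0-\tau_1$, we obtain
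\begin{equation}\label{tau}
2\tau_0+\tau_1>(2a+2)q^{n-2},\quad\mbox{and hence}\quad\tau_1>2q^{n-2}.
\end{equation}

We claim that again $s_1=\ell s_0$ with $\deg\ell\leq 1$. If not, define $u$, $v$, $d$ and $E_k$ as in Lemma \ref{linear}; then $d\geq 1$. Whenever $E_0=\cdots=E_{k-1}=0$, we have $s_0=wv^k$ and $s_k=wu^k$ for a polynomial $w$ with $0\leq\deg w\leq a-kd$. So there is a first index $k\geq 1$ with $E_k\neq 0$. For this $k$, the non-zero polynomial
$$wE_k=(wv)s_{k+1}-(wu)s_k$$
has degree at most $2a+2-(k-1)(d-1)\leq 2a+2$. It vanishes where $h(x)=1$. Where $h(x)=0$, the polynomials $s_0$, $s_k$ and $s_{k+1}$ vanish, hence so do $wv$ and $wu$, and $wE_k$ has multiplicity at least $2$. Now (\ref{tau}) contradicts Result \ref{mult}, which proves the claim.

The hyperplane $\pi$ with equation $T=\ell(X)$ contains at least $\tau_1$ holes. So the partial cover $\S\cup\{\pi\}$ has fewer than $2(q-a-2)q^{n-2}$ holes. By the maximality of $a$, these lie in a hyperplane $\pi'$. The sets $\Ha\setminus\pi$ and $\Ha\setminus\pi'$ are then disjoint and non-empty. By Lemma \ref{count}, each has at least $(q-a-1)q^{n-2}$ points, a contradiction.
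\end{proof}

\begin{example}\label{ex}
Let $a\leq q-3$, and take the hyperplane at infinity, $q-2$ hyperplanes $X_1=c$ and $a+1$ hyperplanes $T=c$. This partial $(q+a)$-cover has exactly $2(q-a-1)q^{n-2}$ holes, and no hyperplane contains them all.
\end{example}

For $n=2$ and $a=(q-2)/3$, this is the sharpness example of \cite{DSV}, which has $q+a$ holes. Theorem \ref{sharp} and Lemmas \ref{count} and \ref{pencil} give our last statement. For $q\geq 4$, Example \ref{ex} shows that neither of its bounds on $a$ can be raised.

\begin{corollary}
The conclusions of Theorem \ref{main} hold if $a<(q-2)/2$ and $|\Ha|\leq q^{n-1}$. They also hold if $a<(q-2)/3$ and $|\Ha|\leq(q+a)q^{n-2}$.
\end{corollary}

\end{document}
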